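\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[inline]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ann}{ann}
\newcommand{\pz}{{}^{\perp_0}}
\newcommand{\bM}{\mathbf{M}}

\title{A dichotomy for torsion classes over countable rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for every countable ring $R$, whether the deconstructibility of its torsion classes depends on large cardinals. Exactly one of the following holds.
\begin{enumerate*}[label=(\arabic*)]
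\item Every torsion class of $R$-modules is closed under pure submodules, and hence is $\omega_1$-deconstructible.
\item There is a functor $\bM$ from nonempty graphs to $R$-modules such that $\Hom(\bM(G),\bM(H))\neq 0$ exactly when $G$ admits a homomorphism to $H$.
\end{enumerate*}
In the second case there is a proper class of torsion classes, and all of them are deconstructible if and only if Vop\v{e}nka's Principle holds. Moreover, the torsion class cogenerated by a countable module is $\kappa$-deconstructible if and only if it is closed under pure submodules or $\kappa$ is $\omega_1$-strongly compact. For $R=\mathbb Z$ we recover theorems of Cox--Poveda--Trlifaj and of Cox.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

To do homological algebra relative to a class of modules, one first needs every module to have a precover from that class. The standard way to obtain precovers is to show that the class is \emph{deconstructible}, i.e., that it consists of the transfinite extensions of some set of modules \cite{SS}. Torsion classes are a natural test of how much this method misses. They are always covering and closed under transfinite extensions, but nothing in their definition bounds the size of their building blocks.

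For abelian groups the outcome depends on large cardinals. Building on work of Bagaria and Magidor \cite{BM}, which in turn continues \cite{Dugas,DG,EA}, Cox, Poveda and Trlifaj \cite{CPT} proved that the torsion class
\[
\pz\mathbb Z=\{A : \Hom(A,\mathbb Z)=0\}
\]
is deconstructible exactly when an $\omega_1$-strongly compact cardinal exists. Cox \cite{CoxVP} then showed that the deconstructibility of all torsion classes of abelian groups is equivalent to Vop\v{e}nka's Principle (VP), giving a converse to a theorem of G\"obel and Shelah \cite{GS}. His proof uses Prze\'zdziecki's almost full embedding of graphs into abelian groups \cite{Prz}. G\"obel and Prze\'zdziecki \cite{GP} obtained such embeddings for modules over commutative cotorsion-free rings, and for vector spaces with four distinguished subspaces.

Over some other rings no set theory is involved. For instance, a $\tau$-tilting finite algebra has only finitely many torsion classes, even in the category of all its modules (see \cite{Vit}). These examples raise the following problem.

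\begin{question}\label{q:main}
Over which rings does the deconstructibility of torsion classes require large cardinals? Is there any behavior between the two extremes above?
\end{question}

We answer Question~\ref{q:main} for all countable rings, with no commutativity or chain conditions. There is no intermediate behavior, and the dividing line is closure under pure submodules. Call a family of nonzero modules \emph{orthogonal} if there are no nonzero homomorphisms between distinct members.

\begin{theorem}\label{thm:main}
For a countable ring $R$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item\label{m:pure} Every torsion class is closed under pure submodules.
\item\label{m:endo} Every nonzero module has a nonzero endomorphism with countable image.
\item\label{m:omega} Every torsion class is $\omega_1$-deconstructible.
\item\label{m:kappa} There is a regular $\kappa$ such that every torsion class is $\kappa$-deconstructible.
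\item\label{m:set} There are only set-many torsion classes.
\item\label{m:orth} Every orthogonal family of modules has at most $2^{\aleph_0}$ members.
\end{enumerate}
If these conditions fail, there is a faithful functor $\bM$ from nonempty graphs to $R$-modules such that
\begin{equation}\label{eq:functor}
\Hom(\bM(G),\bM(H))\neq 0\iff\text{there is a graph homomorphism }G\to H,
\end{equation}
and there are orthogonal families of every cardinality.
\end{theorem}

This is a theorem of ZFC. We call a countable ring \emph{torsion-tame} if it satisfies \ref{m:pure}, and \emph{torsion-wild} otherwise. By \ref{m:endo}, a single uncountable module whose endomorphism ring is a division ring already makes the ring torsion-wild.

There is also a dichotomy for individual torsion classes. The theorem of \cite{CPT} follows from the case $R=N=\mathbb Z$.

\begin{theorem}\label{thm:local}
Let $N$ be a countable module over a countable ring, and let $\kappa$ be regular and uncountable. Then $\pz N$ is $\kappa$-deconstructible if and only if $\pz N$ is closed under pure submodules or $\kappa$ is $\omega_1$-strongly compact.
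\end{theorem}

From the two theorems and their proofs we deduce that all torsion-wild rings detect the same large cardinals.

\begin{theorem}\label{thm:cardinals}
Let $R$ be a countable torsion-wild ring.
\begin{enumerate}[label=(\arabic*)]
\item\label{c:one} $\pz N$ is deconstructible for every countable module $N$ if and only if there is an $\omega_1$-strongly compact cardinal.
\item\label{c:two} $\pz N$ is deconstructible for every module $N$ if and only if for every uncountable $\delta$ there is a $\delta$-strongly compact cardinal.
\item\label{c:three} Every torsion class of $R$-modules is deconstructible if and only if VP holds.
\end{enumerate}
\end{theorem}

The dividing line can be located in familiar classes of rings. For example, a countable commutative ring is torsion-tame exactly when it is semiartinian, and a countable left noetherian ring that is not left artinian is torsion-wild (Corollary~\ref{cor:rings}).

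The classical constructions of orthogonal families over cotorsion-free rings work inside a completion with respect to a multiplicative set of central elements (see \cite{CG}). An arbitrary ring has no such completion to offer. Our substitute is a continuity lemma (Lemma~\ref{lem:continuity}), which extracts a form of slenderness from any failure of closure under pure submodules. Its first step is a counting argument in the tradition of Chase's Lemma \cite{Chase} and of the theory of slender groups. Several other ingredients are adapted from earlier work. Reduced powers are used as in \cite{DG,EA,BM}; see \cite{Saroch} for a related appearance of $\omega_1$-strong compactness over general rings. The idea of encoding structure by distinguished submodules goes back to Corner \cite{Corner}, and the maximal support argument in Lemma~\ref{lem:linear} is modeled on one in \cite{Prz}.

After the preliminaries of Section~\ref{sec:prelim}, we prove the continuity lemma in Section~\ref{sec:pure} and Theorem~\ref{thm:local} in Section~\ref{sec:local}. Sections~\ref{sec:cells} and~\ref{sec:functor} construct the functor. Theorems~\ref{thm:main} and~\ref{thm:cardinals} are proved in Section~\ref{sec:main}. Section~\ref{sec:rings} treats particular classes of rings, and Section~\ref{sec:questions} lists some open problems.

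\section{Preliminaries}\label{sec:prelim}

Rings are unital, modules are left modules, and ``countable'' includes ``finite''. Filters are proper. Assertions about all torsion classes may be read as schemes over definable classes, as may VP. Our general references are \cite{EM,GT}.

For a class $\mathcal X$ of modules, $\pz\mathcal X$ consists of the modules with no nonzero homomorphism to a member of $\mathcal X$, and $\mathcal X^{\perp_0}$ is defined dually. A \emph{torsion pair} \cite{Dickson} is a pair $(\mathcal T,\mathcal F)$ with $\mathcal T=\pz\mathcal F$ and $\mathcal F=\mathcal T^{\perp_0}$. It is \emph{generated by} $\mathcal X$ if $\mathcal F=\mathcal X^{\perp_0}$. The \emph{torsion class} $\mathcal T$ is closed under homomorphic images and transfinite extensions, while $\mathcal F$ is closed under submodules, products and extensions. Every class $\pz\mathcal X$ is a torsion class. Each module $M$ has a largest submodule $t(M)$ in $\mathcal T$. It satisfies $M/t(M)\in\mathcal F$, and every homomorphism $M\to M'$ maps $t(M)$ into $t(M')$.

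For regular $\kappa$, a torsion class $\mathcal T$ is \emph{$\kappa$-deconstructible} if each of its members is the union of a continuous well-ordered chain, starting at $0$, whose consecutive factors are ${<}\kappa$-presented members of $\mathcal T$. It is \emph{deconstructible} if this holds for some $\kappa$, and then it holds for all larger regular $\kappa$.

\begin{lemma}\label{lem:decon}
Let $\mathcal T$ be a torsion class over a countable ring, and let $\kappa$ be regular and uncountable. Then $\mathcal T$ is $\kappa$-deconstructible if and only if every nonzero member of $\mathcal T$ has a nonzero submodule in $\mathcal T$ of size ${<}\kappa$.
\end{lemma}

\begin{proof}
Here ``${<}\kappa$-presented'' means ``of size ${<}\kappa$''. For the forward direction, take the first nonzero term of the chain. For the converse, let $M\in\mathcal T$ and build the chain by recursion, applying the hypothesis to $M/M_\alpha\in\mathcal T$ to obtain $M_{\alpha+1}$.
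\end{proof}

We use the following standard facts about purity (see \cite[Chapter~V]{EM} and \cite{GT}).
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} Purity is transitive. If $K\subseteq L\subseteq E$ and $L$ is pure in $E$, then $L/K$ is pure in $E/K$. The diagonal embedding $M\to M^\omega/M^{(\omega)}$ is pure.
\item\label{P2} Over a countable ring, every nonzero module has a nonzero countable pure submodule.
\item\label{P3} Over a countable ring, every module of the form $\prod_{n<\omega}M_n/\bigoplus_{n<\omega}M_n$ is pure-injective; that is, homomorphisms into it extend along pure embeddings.
\end{enumerate}

A \emph{graph} is a set of vertices with a binary relation, whose elements are called edges. Homomorphisms are the maps that preserve edges. Every accessible category has a full embedding into the category of graphs \cite[Theorem~2.65]{AR}. We need this for small discrete categories, and for the category of all structures of a given relational signature. VP fails if and only if there is a proper class of graphs with no homomorphisms between distinct members \cite[Chapter~6]{AR}.

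\begin{definition}[\cite{BM}]
Let $\delta\le\kappa$ be uncountable cardinals. Then $\kappa$ is \emph{$\delta$-strongly compact} if each $\kappa$-complete filter, on any set, is contained in a $\delta$-complete ultrafilter.
\end{definition}

This property passes to larger cardinals, so if there is such a $\kappa$ then there is a regular one.

If $\mathcal D$ is a filter on $X$, the \emph{reduced power} $L^X/\mathcal D$ is the quotient of $L^X$ by the functions that vanish on a set in $\mathcal D$. We identify $L$ with the classes of the constant functions. The next fact is a version of the Wald--\L{}o\'s Lemma.

\begin{lemma}\label{lem:lift}
Let $L$ be a module over a countable ring, let $\kappa$ be uncountable, and let $\mathcal D$ be a $\kappa$-complete filter on $X$. Every submodule $S\subseteq L^X/\mathcal D$ of size ${<}\kappa$ embeds in a power of $L$. If $L\subseteq S$, then $L$ is a direct summand of $S$.
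\end{lemma}

\begin{proof}
Choose a representative $\tilde s\in L^X$ for each $s\in S$, taking it constant when $s\in L$. The set $Z$ of those $x\in X$ for which $s\mapsto\tilde s(x)$ is a homomorphism is an intersection of fewer than $\kappa$ members of $\mathcal D$. So $Z\in\mathcal D$, and $s\mapsto\tilde s|_Z$ embeds $S$ in $L^Z$. If $L\subseteq S$, evaluation at a point of $Z$ is a retraction onto $L$.
\end{proof}

\section{Torsion classes and pure submodules}\label{sec:pure}

From now on $R$ is a countable ring.

\begin{definition}
A \emph{witness} is a pair $(L,E)$ of modules such that $L$ is a nonzero countable pure submodule of $E$ and $\Hom(E,L)=0$.
\end{definition}

\begin{lemma}\label{lem:witness}
If some torsion class is not closed under pure submodules, then there is a witness. If $N$ is countable and $\pz N$ is not closed under pure submodules, then there is a witness $(L,E)$ with $L\subseteq N$ and $\Hom(E,N)=0$.
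\end{lemma}

\begin{proof}
Let $L'$ be pure in $E'\in\mathcal T$, with $L'\notin\mathcal T$. Put $E=E'/t(L')$, and let $L$ be a nonzero countable pure submodule of $L'/t(L')$. By \ref{P1}, $(L,E)$ is a witness. If $\mathcal T=\pz N$ with $N$ countable, take instead a nonzero $\varphi\colon L'\to N$, and put $L=L'/\ker\varphi$ and $E=E'/\ker\varphi$.
\end{proof}

Fix a witness $(L,E)$ for the rest of this section. Write $L$ as the union of a chain $L_0\subseteq L_1\subseteq\cdots$ of finitely generated submodules, and put
\[
\Pi=\prod_{n<\omega}L_n,\qquad \Sigma=\bigoplus_{n<\omega}L_n.
\]
For $a\in L_k$, let $a^{[k]}\in\Pi$ have the entry $0$ at all $n<k$ and the entry $a$ at all $n\ge k$. The rule $a\mapsto a^{[k]}+\Sigma$ defines a homomorphism $L\to\Pi/\Sigma$. By \ref{P3} it extends to $E$; let $E_0\subseteq\Pi/\Sigma$ be the image of one such extension. Then $|E_0|\le 2^{\aleph_0}$.

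Let $(\mathcal T_0,\mathcal F_0)$ be the torsion pair generated by $E_0$, with radical $t_0$. The class $\mathcal F_0$ contains every module $N$ with $\Hom(E,N)=0$, and in particular it contains $L$. Define $\Delta\subseteq\Pi$ by $\Delta/\Sigma=t_0(\Pi/\Sigma)$. Since $E_0\subseteq\Delta/\Sigma$,
\begin{equation}\label{eq:threads}
a^{[k]}\in\Delta\quad\text{for all }k<\omega\text{ and }a\in L_k.
\end{equation}

\begin{lemma}\label{lem:sum}
Let $N\in\mathcal F_0$, and let $h\colon\Delta\to N$ and $\varphi\colon L\to N$ be homomorphisms. Suppose that, for every $n$, the restriction of $h$ to the $n$-th summand of $\Sigma$ is $\varphi|_{L_n}$. Then $\varphi=0$.
\end{lemma}

\begin{proof}
Define $\partial\colon\Pi\to\Pi$ by $\partial(x_0,x_1,x_2,\dots)=(x_0,x_1-x_0,x_2-x_1,\dots)$. It maps $\Sigma$ into $\Sigma$, and therefore $\Delta$ into $\Delta$. By hypothesis $h\partial$ vanishes on $\Sigma$. As $\Delta/\Sigma\in\mathcal T_0$, it vanishes on $\Delta$. Hence $\varphi(a)=h\partial(a^{[k]})=0$ for all $a\in L_k$.
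\end{proof}

Let $X$ be a set. For $a\in L$ and $Y\subseteq X$, write $a1_Y$ for the function with value $a$ on $Y$ and $0$ elsewhere. These functions generate the submodule $P_0(X)\subseteq L^X$ of functions with finite range. Define $P(X)\subseteq L^X$ by
\[
P(X)/P_0(X)=t_0\big(L^X/P_0(X)\big).
\]
The definition has three immediate consequences.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} $L^X/P(X)\in\mathcal F_0$.
\item\label{C2} If $N\in\mathcal F_0$ and $f\colon P(X)\to N$ is nonzero, then $f(a1_Y)\ne0$ for some $a$ and $Y$.
\item\label{C3} A homomorphism $L^{X'}\to L^X$ that maps $P_0(X')$ into $P_0(X)$ also maps $P(X')$ into $P(X)$. This applies to multiplication by $1_Y$, and to the map $r^*$ given by composition with a function $r\colon X\to X'$.
\end{enumerate}
Given a homomorphism $f$ defined on $P(X)$ and an element $a\in L$, let
\[
\mathcal I(f,a)=\{Y\subseteq X : f(a1_Z)=0\text{ for all }Z\subseteq Y\}.
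\]
This family is closed under subsets and finite unions.

\begin{lemma}[Continuity]\label{lem:continuity}
Let $N\in\mathcal F_0$ be countable, let $f\colon P(X)\to N$ be a homomorphism, and let $a\in L$. If $Y_0\supseteq Y_1\supseteq\cdots$ are subsets of $X$ with empty intersection, then $Y_n\in\mathcal I(f,a)$ for some $n$.
\end{lemma}

\begin{proof}
Let $Q_n$ consist of the members of $P(X)$ that vanish outside $Y_n$. Any sequence of homomorphisms $g_n\colon L_n\to Q_n$ has a sum
\[
g\colon\Pi\to L^X,\qquad g\big((x_n)_n\big)=\sum_n g_n(x_n),
\]
because only finitely many terms are nonzero at each point of $X$. Since $g(\Sigma)\subseteq P(X)$ and $\Delta/\Sigma\in\mathcal T_0$, property \ref{C1} gives
\begin{equation}\label{eq:sums}
g(\Delta)\subseteq P(X).
\end{equation}
For $k\le n$, consider the subgroup
\[
H_{k,n}=\{(fu)|_{L_k} : u\in\Hom(L_n,Q_n)\}
\]
of $\Hom(L_k,N)$. The latter group is countable, since $L_k$ is finitely generated. Clearly $H_{k,n}\supseteq H_{k,n+1}$.

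We first show that for each $k$ this chain stabilizes. Otherwise there are an infinite set $I$ of integers $n\geq k$ and maps $g_n\colon L_n\to Q_n$, for $n\in I$, with $(fg_n)|_{L_k}\notin H_{k,n+1}$. For $J\subseteq I$ and $m\ge k$, define
\[
s_{J,m}(b)=\sum_{n\in J,\ n\ge m}g_n(b)\qquad(b\in L_m).
\]
By \eqref{eq:threads} and \eqref{eq:sums}, applied with zero maps at the indices outside $J$, we have $s_{J,m}\in\Hom(L_m,Q_m)$. By countability there are $J\ne J'$ with $fs_{J,k}=fs_{J',k}$. Let $n$ be the least element of their symmetric difference, say $n\in J$. On $L_k$ we have
\[
s_{J,k}-s_{J',k}=g_n+(s_{J,n+1}-s_{J',n+1}).
\]
Applying $f$ gives $(fg_n)|_{L_k}\in H_{k,n+1}$, a contradiction.

Let $H_k$ be the eventual value of $H_{k,n}$. For $n>k$, restriction maps $H_{k+1,n}$ onto $H_{k,n}$, so it maps $H_{k+1}$ onto $H_k$. Hence any element of $H_k$ extends to a homomorphism $\varphi\colon L\to N$ with $\varphi|_{L_n}\in H_n\subseteq H_{n,n}$ for all $n$. Choose $g_n\colon L_n\to Q_n$ with $fg_n=\varphi|_{L_n}$, and let $g$ be their sum. By \eqref{eq:sums}, $fg$ is defined on $\Delta$, and Lemma~\ref{lem:sum} gives $\varphi=0$. Thus $H_k=0$ for all $k$.

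Finally, choose $k\le n$ with $a\in L_k$ and $H_{k,n}=0$. For $Z\subseteq Y_n$, the map $b\mapsto b1_Z$ belongs to $\Hom(L_n,Q_n)$. So $f(a1_Z)=0$.
\end{proof}

\section{On torsion classes cogenerated by a single module}\label{sec:local}

For abelian groups, the next lemma follows from \cite[Theorem~5.1]{BM} together with \cite{CPT}. We include a proof for modules.

\begin{lemma}\label{lem:upper}
If $\kappa$ is regular and $\delta$-strongly compact, and $|N|<\delta$, then $\pz N$ is $\kappa$-deconstructible.
\end{lemma}

\begin{proof}
Otherwise, by Lemma~\ref{lem:decon}, some nonzero $M\in\pz N$ has no nonzero submodule of size ${<}\kappa$ in $\pz N$. Let $I$ be the set of submodules of $M$ of size ${<}\kappa$. The sets $\{S\in I:x\in S\}$, for $x\in M$, generate a $\kappa$-complete filter. Extend it to a $\delta$-complete ultrafilter $\mathcal U$.

For $S\in I$, put $S^0=S$, let $S^{\alpha+1}$ be the intersection of the kernels of all maps $S^\alpha\to N$, and take intersections at limits. The chain stabilizes at a member of $\pz N$, hence at $0$. So for each nonzero $x\in S$ there is a unique ordinal $\alpha=\rho_S(x)$ with $x\in S^\alpha\setminus S^{\alpha+1}$.

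The ultrapower of the ordinals by $\mathcal U$ is well-ordered. Choose a nonzero $x\in M$ for which $S\mapsto\rho_S(x)$ is least modulo $\mathcal U$. For each $S\in I$ containing $x$, choose $f_S\colon S^{\rho_S(x)}\to N$ with $f_S(x)\ne0$. By minimality, every $y\in M$ lies in the domain of $f_S$ for $\mathcal U$-almost all $S$. Since $|N|<\delta$, the value $f_S(y)$ is constant on a set in $\mathcal U$; call this constant $f(y)$. Then $f\colon M\to N$ is a homomorphism with $f(x)\neq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
If $\pz N$ is closed under pure submodules, it is $\kappa$-deconstructible by \ref{P2} and Lemma~\ref{lem:decon}. If $\kappa$ is $\omega_1$-strongly compact, apply Lemma~\ref{lem:upper}.

Conversely, suppose that $\pz N$ is $\kappa$-deconstructible and not closed under pure submodules. Use Lemma~\ref{lem:witness} to choose a witness $(L,E)$ with $L\subseteq N$ and $\Hom(E,N)=0$, so that $N\in\mathcal F_0$. Let $\mathcal D$ be a $\kappa$-complete filter on a set $X$, and let $A$ be the image of $P(X)$ in $L^X/\mathcal D$. Then $A\neq 0$, as it contains $L$. By Lemma~\ref{lem:lift}, every submodule of $A$ of size ${<}\kappa$ embeds in a power of $N$. Hence $A\notin\pz N$, by Lemma~\ref{lem:decon}.

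So there is a nonzero $f\colon P(X)\to N$ that factors through $A$. By \ref{C2}, the ideal $\mathcal I=\mathcal I(f,a)$ is proper for some $a\in L$. It contains the complement of every member of $\mathcal D$. Let $\mathcal U$ be an ultrafilter on $X$ disjoint from $\mathcal I$; then $\mathcal D\subseteq\mathcal U$. By Lemma~\ref{lem:continuity}, $\mathcal U$ contains no decreasing $\omega$-sequence with empty intersection. Thus $\mathcal U$ is $\omega_1$-complete.
\end{proof}

\section{Orthogonal modules from graphs of large chromatic number}\label{sec:cells}

In this section and the next, we fix a witness $(L,E)$ and keep the notation of Section~\ref{sec:pure}. Put $\mu_0=\beth_2=2^{2^{\aleph_0}}$.

\begin{definition}
Let $\mu$ be an infinite cardinal. A module is \emph{$\mu$-torsionless} if each of its submodules of size ${\le}\mu$ embeds in a power of $L$. A \emph{$\mu$-cell} is a $\mu$-torsionless module $A\supseteq L$ such that $L$ is a direct summand of every submodule $S$ with $L\subseteq S\subseteq A$ and $|S|\le\mu$.
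\end{definition}

Every $\mu_0$-torsionless module lies in $\mathcal F_0$, because $|E_0|\le\mu_0$ and $\Hom(E_0,L)=0$.

Given cells $A_j$ and homomorphisms $\gamma_j\colon L\to N$, for $j\in J$, let $N'$ be the pushout of
\[
\bigoplus_{j\in J}A_j\longleftarrow L^{(J)}\xrightarrow{\ (\gamma_j)\ }N .
\]
We say that $N'$ is obtained from $N$ by \emph{attaching} the $A_j$ along the $\gamma_j$. We have $N\subseteq N'$ and $N'/N\cong\bigoplus_j A_j/L$. The module $L\oplus L$, with $L$ as its first summand, is a $\mu$-cell for every $\mu$. Attaching it along the zero map adds a direct summand $L$.

\begin{lemma}\label{lem:tower}
Let $0=N_0\subseteq N_1\subseteq\cdots$, where each $N_{k+1}$ is obtained from $N_k$ by attaching $\mu$-cells. Then $\bigcup_kN_k$ is $\mu$-torsionless. In particular, $A/L$ is $\mu$-torsionless for every $\mu$-cell $A$.
\end{lemma}

\begin{proof}
Let $J_k$ index the cells attached to $N_k$, and let $S\subseteq\bigcup_kN_k$ be a submodule of size ${\le}\mu$. We choose sets $J'_k\subseteq J_k$ and submodules $L\subseteq A_j'\subseteq A_j$ for $j\in J'_k$, all of size ${\le}\mu$, with the following property. If $S_k\subseteq N_k$ denotes the sum of the images of the $A'_j$ for $j\in\bigcup_{l<k}J'_l$, then
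\[
S\subseteq\bigcup_kS_k\qquad\text{and}\qquad\gamma_j(L)\subseteq S_k\quad\text{for all }j\in J'_k.
\]
Such a choice is obtained by closing off in $\omega$ steps, since $L$ is countable and each element of $N_k$ is a finite sum of elements coming from earlier cells.

Write $A'_j=L\oplus A''_j$. Then $S_{k+1}$ is the sum of $S_k$ and the image of $\bigoplus_{j\in J'_k}A''_j$. This direct sum maps injectively to $N_{k+1}/N_k$, so $S_{k+1}=S_k\oplus\bigoplus_{j\in J_k'}A''_j$. Thus $\bigcup_kS_k$ is isomorphic to the direct sum of all the $A''_j$, each of which embeds in a power of $L$. For the last assertion, attach $A$ to $0$.
\end{proof}

A \emph{coloring} of a graph assigns distinct colors to the two ends of each edge. The next lemma is due to Erd\H{o}s and Hajnal \cite{EH}; we recall the short proof.

\begin{lemma}\label{lem:EH}
For every infinite $\mu<\beth_\omega$ there is a graph $\Gamma$ of size ${<}\beth_\omega$ that has no coloring with $2^\mu$ colors, although each subgraph of size ${\le}\mu$ has a coloring with countably many colors.
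\end{lemma}

\begin{proof}
For a graph $\Gamma$ without loops, let $\Gamma'$ be the graph whose vertices are the edges of $\Gamma$, with an edge from each $(u,v)$ to each $(v,w)$. For infinite $\theta$, the graph $\Gamma'$ is $\theta$-colorable if and only if $\Gamma$ is $2^\theta$-colorable. Indeed, given a coloring of $\Gamma'$, color a vertex of $\Gamma$ by the set of colors of the edges leaving it. Given a coloring $c$ of $\Gamma$ by functions $\theta\to2$, color $(u,v)$ by $(\alpha,c(u)(\alpha))$, where $\alpha$ is the first place at which $c(u)$ and $c(v)$ differ.

Choose $k$ with $\mu\le\beth_k$, and apply this operation $k$ times to the complete loopless graph on $\beth_{2k+1}^+$ vertices. The result is not $\beth_{k+1}$-colorable. Any subgraph of size ${\le}\mu$ lies in the $k$-th iterate of a complete graph on at most $\beth_k$ vertices, so it is $\aleph_0$-colorable.
\end{proof}

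\begin{lemma}\label{lem:cell}
Let $\mu_0\le\mu<\beth_\omega$. There is a $\mu$-cell $A$ of size ${<}\beth_\omega$, which is a homomorphic image of some $P(X)$, such that $\Hom(A,N)=0$ for every $\mu_0$-torsionless module $N$ of size ${\le}\mu$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be as in Lemma~\ref{lem:EH}, with vertex set $V$, and put $X=\omega^V$. For $W\subseteq V$ of size ${\le}\mu$, the set
\[
X_W=\{c\in X: c\text{ restricts to a coloring of the subgraph induced on }W\}
\]
is nonempty. These sets form a base for a $\mu^+$-complete filter $\mathcal D$. Let $A$ be the image of $P(X)$ in $L^X/\mathcal D$. It has size ${<}\beth_\omega$, and it is a $\mu$-cell by Lemma~\ref{lem:lift}.

Let $N$ be as in the statement, and suppose that a nonzero $f\colon P(X)\to N$ factors through $A$. By \ref{C2}, $f(a1_Y)\ne0$ for some $a$ and $Y$. After composing $f$ with multiplication by $1_Y$, we may assume that $f(a1_X)\ne0$.

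Assign to each vertex $v$ the sequence
\[
\big(f(a1_{\{c\,:\,c(v)=i\}})\big)_{i<\omega}\in N^\omega .
\]
This partitions $V$ into at most $2^\mu$ classes. By the choice of $\Gamma$, one of the classes has no coloring with finitely many colors. By compactness, a graph is $n$-colorable, for finite $n$, if all its finite subgraphs are. So that class has a countable subset $W$ with no finite coloring.

Put $X'=\omega^W$, and let $r\colon X\to X'$ be restriction. Since $|P(X')|\le\mu_0$, the image of $fr^*\colon P(X')\to N$ embeds in a power of $L$. Composing with a suitable coordinate, we obtain $f'\colon P(X')\to L$ with $f'(a1_{X'})\ne0$. Let $\mathcal I=\mathcal I(f',a)$.

There is no infinite sequence of pairwise disjoint subsets of $X'$ outside $\mathcal I$: apply Lemma~\ref{lem:continuity} to the unions of its tails. It follows that the Boolean algebra $\wp(X')/\mathcal I$ is finite.

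For $v\in W$, put $Y_{v,i}=\{c\in X':c(v)=i\}$. By the choice of $W$, the element $f'(a1_{Y_{v,i}})$ does not depend on $v$. For a fixed $v$, Lemma~\ref{lem:continuity} gives an $n$ with $\bigcup_{i\ge n}Y_{v,i}\in\mathcal I$, and hence
\[
0\ne f'(a1_{X'})=\sum_{i<n}f'(a1_{Y_{v,i}}).
\]
Fix $i$ for which the $i$-th term is nonzero. Then $Y_{v,i}\notin\mathcal I$ for every $v\in W$. On the other hand, if $v,v'\in W$ are joined by an edge, then $r^{-1}(Y_{v,i}\cap Y_{v',i})$ is disjoint from $X_W$, so $Y_{v,i}\cap Y_{v',i}\in\mathcal I$. Therefore sending $v$ to the class of $Y_{v,i}$ in $\wp(X')/\mathcal I$ is a finite coloring of $W$, a contradiction.
\end{proof}

Apply Lemma~\ref{lem:cell} repeatedly to obtain cardinals $\mu_0<\mu_1<\cdots<\beth_\omega$ and, for each $i<\omega$, a $\mu_i$-cell $A_i$ as in that lemma with $|A_i|\le\mu_{i+1}$. These cells are fixed from now on.

\begin{corollary}\label{cor:orth}
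The class $A_i^{\perp_0}$ contains $L$, every $\mu_{i+1}$-torsionless module, and $A_j/L$ for every $j\ne i$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:cell} gives $\Hom(A_i,L)=0$. As $|A_i|\le\mu_{i+1}$, the second assertion follows. By Lemma~\ref{lem:tower}, $A_j/L$ is $\mu_j$-torsionless. For $j>i$ the second assertion applies to it. For $j<i$ it has size ${\le}\mu_i$, and Lemma~\ref{lem:cell} applies.
\end{proof}

\section{Encoding graphs in modules}\label{sec:functor}

We begin by encoding a graph in linear data. For a set $V$, define four operations on $V^\omega$:
\[
\sigma_0x=x,\quad \sigma_1x=(x_1,x_2,x_3,\dots),\quad \sigma_2x=(x_0,x_2,x_3,\dots),\quad\sigma_3x=(x_0,x_2,x_4,\dots).
\]
Thus $\sigma_1$ and $\sigma_2$ each delete one entry, and $\sigma_3$ keeps the entries of even index. If $K$ is an abelian group, each $\sigma_s$ acts on the group $K^{(V^\omega)}$ of finitely supported functions by $(\sigma_sb)(y)=\sum_{\sigma_sx=y}b(x)$. When $V$ is the vertex set of a graph, we say that $x\in V^\omega$ \emph{starts with an edge} if $(x_0,x_1)$ is an edge.

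\begin{lemma}\label{lem:linear}
Let $G$ and $H$ be graphs with vertex sets $V$ and $V'$, and let $K$ be an abelian group. Suppose that a function $F\colon V^\omega\to K^{((V')^\omega)}$, not identically zero, satisfies the following conditions:
\begin{enumerate}[label=(\roman*)]
\item $F(\sigma_sx)=\sigma_sF(x)$ for all $x$ and $s=1,2,3$;
\item if $x$ starts with an edge, then so does every member of $\supp F(x)$.
\end{enumerate}
Then there is a homomorphism $G\to H$.
\end{lemma}

\begin{proof}
Put $\ell(x)=|\supp F(x)|$. If $\tau$ is a composite of the $\sigma_s$, then $\supp F(\tau x)\subseteq\tau(\supp F(x))$. Hence $\ell(\tau x)\le\ell(x)$, and in case of equality $\tau$ maps $\supp F(x)$ bijectively onto $\supp F(\tau x)$.

Given $x^0,x^1,\ldots\in V^\omega$, choose $z\in V^\omega$ with $z_{2^n(2k+1)}=x^n_k$ for all $n$ and $k$. Then $x^n=\sigma_3^{n+1}\sigma_1^{2^n}z$, so $\ell(x^n)\le\ell(z)$ for all $n$. It follows that $\ell$ is bounded. Fix $x$ at which $\ell$ attains its maximum, and fix $y\in\supp F(x)$.

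For $v\in V$ we have $\sigma_1(v^\frown x)=x$, so $\ell(v^\frown x)$ is maximal too. Hence there is a unique $h(v)\in V'$ with $h(v)^\frown y\in\supp F(v^\frown x)$.

Let $(v,w)$ be an edge of $G$, and put $z=v^\frown w^\frown x$. Again $\ell(z)$ is maximal, so $\supp F(z)$ contains a sequence of the form $p^\frown q^\frown y$. By (ii), $(p,q)$ is an edge of $H$. Applying $\sigma_2$ and $\sigma_1$ gives $p^\frown y\in\supp F(v^\frown x)$ and $q^\frown y\in\supp F(w^\frown x)$. Thus $(h(v),h(w))=(p,q)$.
\end{proof}

We shall use the cells $A_i$ to force module homomorphisms to respect this linear data. A single round of attachments would leave open the possibility of nonzero homomorphisms that vanish on all the data. We therefore repeat the construction $\omega$ times, linking every map from $L$ into the module built so far to a new copy of the data.

\begin{theorem}\label{thm:functor}
If a countable ring $R$ has a witness, then there is a faithful functor $\bM$ from nonempty graphs to $R$-modules that satisfies \eqref{eq:functor}. Moreover, $\bM$ takes injective homomorphisms to injective homomorphisms, and $\bM(G)$ is the union of its submodules $\bM(G_1)$, where $G_1$ ranges over the nonempty countable induced subgraphs of $G$.
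\end{theorem}

\begin{proof}
\emph{The construction.} Let $G$ be a nonempty graph with vertex set $V$. We define a chain of modules $M_n=M_n(G)$, starting with $M_0=0$. Given $M_n$, put
\[
W_n=\Hom(L,M_n),\qquad B_n=L^{(W_n\times V^\omega)}=\big(L^{(W_n)}\big)^{(V^\omega)},\qquad M_n^+=M_n\oplus B_n\oplus B_n .
\]
For $(w,x)\in W_n\times V^\omega$, let $\iota_{w,x}\colon L\to B_n$ be the canonical injection. Define maps $\gamma^s_{w,x}\colon L\to M_n^+$, for $s<8$, by
\begin{align*}
\gamma^s_{w,x}&=(0,\iota_{w,x},\iota_{w,\sigma_sx})&&\text{for }s=0,1,2,3,\\
\gamma^4_{w,x}&=(0,\iota_{w,x},0),\\
\gamma^5_{w,x}&=(0,0,\iota_{w,x}),\\
\gamma^6_{w,x}&=(0,\iota_{w,x},0),&&\text{defined only if $x$ starts with an edge,}\\
\gamma^7_{w,x}&=(w,\iota_{w,x},0).
\end{align*}
For fixed $s$, let $U^s_n$ be the sum of the images of the $\gamma^s_{w,x}$. In each case
\begin{equation}\label{eq:complement}
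M_n^+/U_n^s\cong M_n\oplus(\text{a direct sum of copies of }L).
\end{equation}
Obtain $M_{n+1}$ from $M_n^+$ by attaching, along each $\gamma^s_{w,x}$, one copy of $A_{16n+2s}$ and one copy of $A_{16n+2s+1}$. Finally, put $\bM(G)=\bigcup_nM_n$.

Let $C_i=C_i(G)$ be the sum of all the attached copies of $A_i$. The module $M_{n+1}/M_n^+$ is the direct sum of the quotients by $L$ of the cells attached to $M_n^+$. So, for $i=16n+2s$ with $s<8$,
\begin{equation}\label{eq:intersect}
C_i\cap M_n^+=C_{i+1}\cap M_n^+=C_i\cap C_{i+1}=U_n^s .
\end{equation}
Since $M_n^+=M_n+U_n^4+U_n^5$, we also have
\begin{equation}\label{eq:generate}
M_n=\sum_{i<16n}C_i .
\end{equation}
Applying Lemma~\ref{lem:tower} to the chain $0\subseteq M_n^+/M_n\subseteq M_{n+1}/M_n\subseteq\cdots$ shows that
\begin{equation}\label{eq:top}
\bM(G)/M_n\text{ is $\mu_{16n}$-torsionless.}
\end{equation}
In particular, $\bM(G)\in\mathcal F_0$.

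\smallskip
\emph{Functoriality.} Let $h\colon G\to H$ be a homomorphism, and suppose that $h_n\colon M_n(G)\to M_n(H)$ has been defined. The map of indices $(w,x)\mapsto(h_nw,h\circ x)$ extends $h_n$ to a map $M_n^+(G)\to M_n^+(H)$, which carries $\gamma^s_{w,x}$ to $\gamma^s_{h_nw,h\circ x}$. Mapping each cell identically to the corresponding cell gives $h_{n+1}$. Put $\bM(h)=\bigcup_nh_n$. This defines a functor. The action of $\bM(h)$ on $B_0=L^{(V^\omega)}$ shows that $\bM(h)$ is nonzero and determines $h$.

If $h$ and $h_n$ are injective, then so is the map of indices. Hence so are the induced maps on $M_n^+$ and on $M_{n+1}/M_n^+$, and therefore so is $h_{n+1}$. Thus $\bM$ preserves injectivity.

An element of $M_{n+1}(G)$ can be written using one element of $M_n(G)$ and finitely many indices $(w,x)$. Each such $w$ has countable image, and each $x$ involves countably many vertices. By induction on $n$, every element of $M_n(G)$ therefore lies in $M_n(G_1)$ for some nonempty countable induced subgraph $G_1$.

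\smallskip
\emph{Homomorphisms respect the construction.} We claim that $\Hom(A_i,\bM(H)/C_i(H))=0$ for every $H$ and $i$. Let $n$ and $s<8$ be such that $i\in\{16n+2s,16n+2s+1\}$. Omitting $H$ from the notation, consider the chain
\[
C_i\subseteq M_n^++C_i\subseteq M_{n+1}\subseteq\bM(H).
\]
By \eqref{eq:intersect}, its first factor is $M_n^+/U_n^s$. By \eqref{eq:complement} and the construction of $M_n$, this factor has a finite filtration by direct sums of copies of $L$ and of the modules $A_j/L$ with $j<16n$. The second factor is a direct sum of modules $A_j/L$ with $j\ne i$. The third is $\mu_{i+1}$-torsionless by \eqref{eq:top}. The class $A_i^{\perp_0}$ is closed under direct sums and extensions, so the claim follows from Corollary~\ref{cor:orth}.

Now let $f\colon\bM(G)\to\bM(H)$ be any homomorphism. By the claim, $f(C_i(G))\subseteq C_i(H)$ for all $i$. By \eqref{eq:intersect} and \eqref{eq:generate},
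\begin{equation}\label{eq:preserve}
f(M_n(G))\subseteq M_n(H)\quad\text{and}\quad f(U_n^s(G))\subseteq U_n^s(H)\qquad\text{for all }n<\omega,\ s<8.
\end{equation}

\smallskip
\emph{Recovering a graph homomorphism.} Suppose that $f\ne0$. By \eqref{eq:generate}, $f$ is nonzero on some attached cell. That cell is an image of some $P(X)$, and $\bM(H)\in\mathcal F_0$. So by \ref{C2} there are $n<\omega$, $w\in W_n(G)$ and $a\in L$ with $fw(a)\ne0$. We apply \eqref{eq:preserve} for this $n$.

The cases $s=4,5$ give maps $f',f''\colon B_n(G)\to B_n(H)$ with $f(0,b,c)=(0,f'b,f''c)$. For $s\le3$ we have $U_n^s=\{(0,b,\sigma_sb):b\in B_n\}$. Thus the case $s=0$ gives $f'=f''$, and the cases $s=1,2,3$ give $f'\sigma_s=\sigma_sf'$. Hence the function
\[
F(x)=f'\iota_{w,x}(a)\qquad(x\in V^\omega)
\]
satisfies condition (i) of Lemma~\ref{lem:linear}, with $K=L^{(W_n(H))}$. The case $s=6$ gives condition (ii). Finally, the case $s=7$ gives
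\[
(fw(a),F(x),0)=f\gamma^7_{w,x}(a)\in U_n^7(H).
\]
Since $U_n^7(H)\cap M_n(H)=0$ and $fw(a)\ne0$, we have $F(x)\ne0$. Lemma~\ref{lem:linear} now yields a homomorphism $G\to H$.
\end{proof}

\section{The dichotomy, and the large cardinals required over torsion-wild rings}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume \ref{m:pure}, and let $M\ne0$. Choose a nonzero countable pure submodule $L\subseteq M$. Since $L\notin\pz L$, we have $M\notin\pz L$. A nonzero map $M\to L\subseteq M$ proves \ref{m:endo}.

Assume \ref{m:endo}. Then for every nonzero $M$, some nonzero countable module $S_M$ is both a submodule and a homomorphic image of $M$. It belongs to every torsion class containing $M$, so Lemma~\ref{lem:decon} gives \ref{m:omega}. Also, $S_M\cong S_{M'}$ implies $\Hom(M,M')\ne0$. There are at most $2^{\aleph_0}$ isomorphism types of countable modules, so \ref{m:orth} holds.

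Trivially \ref{m:omega} implies \ref{m:kappa}. Next, \ref{m:kappa} implies \ref{m:set}, because a $\kappa$-deconstructible torsion class is determined by its ${<}\kappa$-presented members.

Finally, suppose that \ref{m:pure} fails. Lemma~\ref{lem:witness} and Theorem~\ref{thm:functor} provide the functor $\bM$. Let $K_\lambda$ be the complete loopless graph on an infinite cardinal $\lambda$. For $\lambda<\lambda'$, the module $\bM(K_{\lambda'})$ belongs to $\pz\bM(K_\lambda)$ but not to $\pz\bM(K_{\lambda'})$. So these torsion classes are pairwise distinct, and \ref{m:set} fails. There are arbitrarily large sets of nonempty graphs with no homomorphisms between distinct members, and $\bM$ takes them to orthogonal families. So \ref{m:orth} fails as well.
\end{proof}

For the second part of Theorem~\ref{thm:cardinals}, we transfer deconstructibility back to graphs. Given a graph $H$ with vertex set $V$, let $H^*$ be the graph on $V\times\omega$ with an edge from $(v,i)$ to $(w,j)$ whenever $(v,w)$ is an edge of $H$.

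\begin{lemma}\label{lem:compact}
Let $\bM$ be as in Theorem~\ref{thm:functor}, let $G$ and $H$ be nonempty graphs, and let $\kappa$ be regular and uncountable. Suppose that $\pz\bM(H^*)$ is $\kappa$-deconstructible. If every subgraph of $G$ of size ${<}\kappa$ admits a homomorphism to $H$, then so does $G$.
\end{lemma}

\begin{proof}
Otherwise $G$ has no homomorphism to $H^*$, so $\bM(G)\in\pz\bM(H^*)$. By Lemma~\ref{lem:decon}, $\bM(G)$ has a nonzero submodule $S\in\pz\bM(H^*)$ of size ${<}\kappa$. Fix a nonzero $b\in S$. There are induced subgraphs $G_1\subseteq G_0$ of $G$, with $G_1$ countable and $|G_0|<\kappa$, such that $b\in\bM(G_1)$ and $S\subseteq\bM(G_0)$. A homomorphism $G_0\to H$ lifts to a homomorphism $h\colon G_0\to H^*$ that is injective on $G_1$. Then $\bM(h)(b)\ne0$, contradicting $S\in\pz\bM(H^*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cardinals}]
Fix a witness $(L,E)$ and the corresponding functor $\bM$.

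\ref{c:one} The class $\pz L$ contains $E$ but not its pure submodule $L$. So both directions follow from Theorem~\ref{thm:local}.

\ref{c:two} The large cardinals suffice by Lemma~\ref{lem:upper}. Conversely, suppose that every class $\pz N$ is deconstructible, and fix an uncountable cardinal $\delta$. Let $\mathbb D$ be the structure with universe $\delta$ that carries all relations of positive finite arity. Let $\Phi$ be a full embedding of the category of structures of this signature into graphs. It takes nonempty structures to nonempty graphs, since a nonempty structure has no homomorphism to the empty one. Put $H=\Phi(\mathbb D)$, and choose a regular $\kappa>\delta$ such that $\pz\bM(H^*)$ is $\kappa$-deconstructible.

Let $\mathcal D$ be a $\kappa$-complete filter on a set $X$. The powers $\mathbb D^Z$, for $Z\in\mathcal D$, form a $\kappa$-directed system under restriction. Let $G$ be the colimit of the graphs $\Phi(\mathbb D^Z)$. The inclusion of any subgraph of $G$ of size ${<}\kappa$ factors through some $\Phi(\mathbb D^Z)$, and a coordinate projection maps that graph to $H$. By Lemma~\ref{lem:compact}, there is a homomorphism $G\to H$. Since $\Phi$ is full and faithful, we obtain a homomorphism $h\colon\mathbb D^X\to\mathbb D$ that factors through $\mathbb D^Z$ for every $Z\in\mathcal D$.

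The map $h$ preserves all relations on $\delta$. So it fixes the constants, maps $\{0,1\}^X$ to $\{0,1\}$, and commutes with all finitary operations on $\delta$. Hence $\mathcal U=\{Y\subseteq X:h(1_Y)=1\}$ is an ultrafilter containing $\mathcal D$. Given $g\colon X\to\delta$, put $\alpha=h(g)$. As $h$ commutes with the characteristic function of $\{\alpha\}$, we get $g^{-1}(\alpha)\in\mathcal U$. Thus $\mathcal U$ is $\delta^+$-complete, and $\kappa$ is $\delta$-strongly compact.

\ref{c:three} Under VP, every class of modules closed under transfinite extensions and homomorphic images is deconstructible, by Cox's Maximum Deconstructibility theorem \cite{CoxMD}. This includes all torsion classes.

If VP fails, we proceed as in \cite{CoxVP}, with $\bM$ in place of Prze\'zdziecki's functor. By \eqref{eq:functor} there is an orthogonal proper class $\mathcal X$ of modules. Suppose that the torsion class $\mathcal T$ generated by $\mathcal X$ is $\kappa$-deconstructible, with $\kappa$ regular and uncountable. Each member of $\mathcal X$ then has a nonzero submodule in $\mathcal T$ of size ${<}\kappa$. Hence some nonzero $S\in\mathcal T$ embeds in two distinct members of $\mathcal X$. Since $S\notin\mathcal X^{\perp_0}$, some member of $\mathcal X$ has a nonzero map to $S$, and so to both of these modules. This contradicts orthogonality.
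\end{proof}

Since torsion classes are covering, we obtain a description of the countable rings that have examples of the kind found in \cite{CPT}.

\begin{corollary}
Assume that VP fails. A countable ring has a torsion class that is not deconstructible if and only if it is torsion-wild. If there is no $\omega_1$-strongly compact cardinal, this class can be taken of the form $\pz L$ with $L$ countable.\qed
\end{corollary}

\section{Torsion-tame rings}\label{sec:rings}

By Theorem~\ref{thm:main}\ref{m:endo}, factor rings of torsion-tame rings are torsion-tame. The following necessary condition is easy to test.

\begin{lemma}\label{lem:dcc}
Over a countable torsion-tame ring $R$, every nonzero module $M$ has a nonzero submodule $J$ such that each chain $J\supseteq r_0J\supseteq r_0r_1J\supseteq\cdots$, with $r_n\in R$, stabilizes.
\end{lemma}

\begin{proof}
We may assume that $M$ is countable. It is pure in $Q=M^\omega/M^{(\omega)}$, so $Q\notin\pz M$. Let $J$ be the image of a nonzero map $Q\to M$. Put $s_n=r_0\cdots r_{n-1}$. For any $y_0,y_1,\ldots\in Q$ there is $z\in Q$ with
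\[
z-\sum_{i<n}s_iy_i\in s_nQ\quad\text{for all }n;
\]
in terms of representatives, take $z(m)=\sum_{i\le m}s_iy_i(m)$. This property passes to the image $J$.

Suppose that $s_nJ\ne s_{n+1}J$ for all $n$ in an infinite set $I$. For $n\in I$, choose $y_n\in J$ with $s_ny_n\notin s_{n+1}J$. Each subset of $I$ gives an element $z\in J$ as above, using $0$ in place of $y_n$ outside the subset. Considering the first difference shows that distinct subsets give distinct elements. This is impossible, as $J$ is countable.
\end{proof}

Recall that a ring is \emph{semiartinian} if every nonzero module has a simple submodule.

\begin{corollary}\label{cor:rings}
Let $R$ be a countable ring.
\begin{enumerate}[label=(\arabic*)]
\item If $R$ is a domain, not necessarily commutative, then it is torsion-tame if and only if it is a division ring.
\item If $R$ is commutative, then it is torsion-tame if and only if it is semiartinian.
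\item If $R$ is von Neumann regular, then it is torsion-tame if and only if it is semiartinian and all its simple modules are injective.
\item If $R$ is left noetherian and torsion-tame, then it is left artinian.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Division rings satisfy Theorem~\ref{thm:main}\ref{m:endo}. If $R$ is a torsion-tame domain, Lemma~\ref{lem:dcc} and cancellation give a nonzero left ideal $J$ with $cJ=J$ for all $c\ne0$. Taking $c\in J$ shows that $1\in J$. So $cR=R$ for all $c\neq 0$.

(2) Suppose that $R$ is torsion-tame. By (1), all its primes are maximal. Given $M\ne0$, take $J$ as in Lemma~\ref{lem:dcc}. By the chain condition, there is $r$ with $rJ\ne0$ such that $srJ\in\{0,rJ\}$ for all $s\in R$. Then $\ann(rJ)$ is prime, hence maximal, so $rJ$ is semisimple.

Conversely, let $R$ be semiartinian, and let $M\neq0$ contain a simple module $R/\mathfrak m$. The local ring $R_{\mathfrak m}$ is semiartinian, hence perfect by Bass's theorem \cite[Theorem~28.4]{AF}. As $M_{\mathfrak m}\ne0$, we get $M/\mathfrak mM\cong M_{\mathfrak m}/\mathfrak mM_{\mathfrak m}\ne0$. Thus $M$ has an endomorphism with image $R/\mathfrak m$.

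(3) Suppose that $R$ is torsion-tame, and take $J\subseteq M$ as in Lemma~\ref{lem:dcc}. The regular ring $S=R/\ann J$ has no infinite sequence of nonzero orthogonal idempotents $e_n$, for otherwise the groups $(1-e_0)\cdots(1-e_n)J$ would strictly decrease. So $S$ is semisimple. Since $S$ is flat as a right $R$-module, all $S$-modules are injective over $R$. Hence every nonzero $M$ has an injective simple submodule, which is equivalent to the stated condition. Conversely, such a submodule is a countable direct summand of $M$.

(4) A left noetherian ring is left artinian if all its prime factor rings are, so we may assume that $R$ is prime. By Goldie's theorem it has a simple artinian left quotient ring $Q$. Lemma~\ref{lem:dcc} gives a nonzero left ideal $J$ of $R$ with $cJ=J$ for every regular element $c$. So $J$ is a nonzero $Q$-module, and $Q$ embeds in a finite power of $J$. Thus $Q$ is a noetherian $R$-module. For regular $c$, the chain $Rc^{-1}\subseteq Rc^{-2}\subseteq\cdots$ stabilizes, whence $c^{-1}\in R$. Therefore $R=Q$.
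\end{proof}

Both cases of the dichotomy occur among finite rings. A finite local ring is torsion-tame, since its simple module is a submodule and a quotient of every nonzero module. The Kronecker algebra over a finite field $k$ is torsion-wild by Theorem~\ref{thm:main}\ref{m:orth}, since its module category contains that of $k[x]$ as a full subcategory.

\begin{remark}
Let $R$ be a countable torsion-wild algebra over a field $k_0$, and let $k$ be any extension field of $k_0$. For $R$-modules $M$ and $N$ we have $\Hom_{k\otimes R}(k\otimes M,k\otimes N)\cong\Hom_R(M,k\otimes N)$, and $k\otimes N$ is a direct sum of copies of $N$. So the functor $k\otimes_{k_0}\bM(-)$ again satisfies \eqref{eq:functor}, and Theorem~\ref{thm:cardinals}\ref{c:three} holds for $k\otimes_{k_0}R$. This applies, for example, to the Weyl algebras over every field.
\end{remark}

\section{Questions}\label{sec:questions}

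Countability enters our arguments essentially in two places: in \ref{P3}, and in the counting step of Lemma~\ref{lem:continuity}. We do not know whether it can be removed from either main theorem.

\begin{question}
Let $R$ be an uncountable ring with a torsion class that is not closed under pure submodules. Must $R$ have a proper class of torsion classes? Does the deconstructibility of all of them imply VP?
\end{question}

\begin{question}
Let $N$ be an uncountable module over a countable ring, and suppose that $\pz N$ is deconstructible but not closed under pure submodules. Must there be an $\omega_1$-strongly compact cardinal?
\end{question}

The bound in Theorem~\ref{thm:main}\ref{m:orth} comes from counting all countable modules, and it may not be optimal.

\begin{question}
Is every orthogonal family over a countable torsion-tame ring countable?
\end{question}

\end{document}
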